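\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\vep}{\varepsilon}
\newcommand{\halmos}{\hfill$\Box$\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defin}{Definition}
\newtheorem{cor}{Corollary}

\title{Universal dynamics and unreliability in periodically forced systems
with internal variables.\\ Application to the Hodgkin-Huxley neuron.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we ask how complicated the response of a conductance-based neuron to a periodic current can be. We consider systems with internal variables which satisfy a bracket condition on $2$-jets and some conditions on their equilibria. We show that every orientation preserving embedding of the three-dimensional ball into its interior is approximated, in any $C^r$ norm, by the period map of a suitable trigonometric input, on an invariant ball which attracts all solutions. We verify the assumptions by hand for the Hodgkin-Huxley equations with their classical constants, for which the dimension three is optimal. In particular, these equations have a hyperbolic strange attractor for some periodic currents. We deduce that the stochastic Hodgkin-Huxley model with Ornstein-Uhlenbeck input has a positive Lyapunov exponent for suitable periodic signals and all small noise intensities, and that two such neurons receiving the same input do not synchronize.
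\end{abstract}

\section{Introduction}

H\"opfner, L\"ocherbach and Thieullen \cite{HLT1} model a neuron in an active network by the Hodgkin-Huxley equations \cite{HH}, driven by a diffusion which carries a periodic signal. They construct transition densities, and show that the random system follows the deterministic response to any smooth input with positive probability. In \cite{HLT2}, \cite{HLT3} they go on to prove positive Harris recurrence. Two basic questions about the long time behavior lie beyond these results. The first is which deterministic responses exist. The second is whether the initial condition, which does not affect long time averages, is also forgotten along a given realization of the input. A neuron with this property is called \emph{reliable} (cf.\ \cite{MS}, \cite{LSY}).

What is known on both questions comes mainly from simulation. Irregular responses were reported in \cite{AMI} for sinusoidal currents and in \cite{Lin} for pulse trains, where they are interpreted through the theory of kicked oscillators of \cite{WY}. Numerical evidence for a horseshoe at constant current is given in \cite{GO}. We know of no proof of chaos for the classical equations under any constant or periodic current. As for reliability, single phase oscillators are reliable, while coupled ones need not be \cite{LSY}, and unreliable noisy neurons have been observed numerically \cite{GP}. Positive Lyapunov exponents have been established for the noisy Hopf normal form with large shear (\cite{CE}, \cite{Bax}), but to our knowledge not for the Hodgkin-Huxley model.

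Our main result, Theorem \ref{th:HH}, addresses both questions for the unmodified equations. A single periodically forced neuron can reproduce, with arbitrary precision, \emph{any} three-dimensional dynamics given by an orientation preserving embedding of a ball into its interior. The input is a trigonometric polynomial whose amplitude is bounded independently of the dynamics to be reproduced. The ball attracts all solutions, and on it the membrane potential stays in the physiological range. If only local attraction is required, potentials between $-1$ and $11$\,mV and currents below $50\,\mu$A/cm$^2$ suffice. Thus every robust phenomenon of such three-dimensional maps occurs in the model, including hyperbolic strange attractors and any finite number of coexisting subharmonic responses. Since the equations contract four-dimensional volume, three cannot be replaced by four. Finally, for suitable periodic signals the stochastic model of \cite{HLT1} is unreliable at all small noise intensities. The inputs are constructed for the purpose: their periods are long and the invariant ball is small. We make no claim about constant or purely sinusoidal currents.

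Universal dynamics goes back to \cite{BD} and \cite{Tur}, from which we take the idea of renormalizing long iterations near a neutral periodic point. It has recently been found in a family of models of celestial mechanics with an unbounded number of bodies \cite{GM}. Control of diffeomorphisms is studied in \cite{AC}, \cite{AS} for systems without drift, and in \cite{BP} through small-time controllability. Here the vector field is fixed, there is one scalar input, and the drift is dissipative and cannot be reversed. We therefore work with the semigroup formed by the $2$-jets of the flow along closed trajectories, and show that it acts as a full group in three directions. The ingredients are an equilibrium at which three eigenvalues have the same real part, and another one at which three-dimensional volume grows. We borrow regular controls from \cite{SJ}, \cite{Son}, semigroup arguments in the spirit of \cite{BJKS}, and the generation of vector fields by shears from \cite{AL}. For the random system we run the argument of Freidlin and Wentzell \cite{FW} on the sphere bundle.

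Section \ref{sec:models} introduces the models and the assumptions. Section \ref{sec:univ} proves universality for general systems with internal variables, and Section \ref{sec:noise} treats random input. In Section \ref{sec:HH} we verify the assumptions for the Hodgkin-Huxley equations. Two algebraic lemmas are proved in the appendix (Section \ref{sec:app}).

\section{The models}\label{sec:models}

Fix $d\ge4$ and write $x=(v,g)$ for points of $\X:=\R\times[0,1]^{d-1}$. We consider
\begin{equation}\label{eq:sys}
\dot v=I(t)+H(g)-G(g)v,\qquad \dot g_i=\alpha_i(v)(1-g_i)-\beta_i(v)g_i,\quad 1\le i\le d-1 .
\end{equation}
Here $G$ and $H$ are polynomials with $G\ge G_0>0$ on the cube. The rates $\alpha_i,\beta_i$ are positive and real analytic, and they and their first derivatives are $O(e^{C|v|})$. We abbreviate (\ref{eq:sys}) as $\dot x=f(x)+I(t)\mathbf e$, with $\mathbf e=\partial_v$. An \emph{input} is a function $I\in L^\infty[0,T]$, for some $T>0$. We write $\varphi^I$ for its time $T$ map and $q(I):=\int_0^TI$ for its \emph{charge}. If $I$ is extended periodically, $\Phi:=\varphi^I$ is the \emph{period map}. With $\bar v:=\max|H/G|$, variation of constants gives
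\begin{equation}\label{eq:absorb}
|v(T)|\le e^{-G_0T}|v(0)|+\bar v+\int_0^Te^{-G_0(T-s)}|I(s)|\,ds .
\end{equation}

The system with random input is
\begin{equation}\label{eq:sde}
dX_t=\big(f(X_t)+I(t)\mathbf e\big)dt+\mathbf e\,d\eta_t,\qquad d\eta_t=-\tau\eta_t\,dt+\gamma\sqrt\tau\,dW_t ,
\end{equation}
where $W$ is a one-dimensional Brownian motion and $\tau,\gamma>0$. It is solved pathwise, since $X-\eta\mathbf e$ satisfies an ordinary differential equation. Suppose that $I$ is periodic with mean zero, and put $\xi_t:=\eta_t+\int_0^tI$. Then
\begin{equation}\label{eq:hlt}
dX_t=f(X_t)dt+\mathbf e\,d\xi_t,\qquad d\xi_t=\tau(S(t)-\xi_t)dt+\gamma\sqrt\tau\,dW_t ,
\end{equation}
with the periodic signal $S(t)=\int_0^tI+I(t)/\tau$. This is the model of \cite{HLT1}. For this reason we shall pay attention to the charge.

Let $B_\rho$ be the closed ball of radius $\rho$ about $0$ in $\R^3$, and $B:=B_1$. Let $D$ be the product of $B$ with the closed unit ball of $\R^{d-3}$, and let $\cE$ be the set of smooth orientation preserving embeddings $P:B\to{\rm int}\,B$.

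\begin{defin}
A periodic input \emph{realizes} $P\in\cE$ with accuracy $(r,\vep)$ if there is a smooth embedding $\chi:D\to{\rm int}\,\X$ such that $\Phi(\chi(D))\subset\chi({\rm int}\,D)$ and $\chi^{-1}\circ\Phi\circ\chi$ is $\vep$-close in $C^r(D)$ to $(Y,Z)\mapsto(P(Y),0)$. It realizes $P$ \emph{globally} if moreover every orbit of $\Phi$ in $\X$ enters $\chi(D)$.
\end{defin}

For $r\ge2$ and small $\vep$, the graph transform \cite{HPS} then provides a forward invariant $C^{r-1}$ graph over $B$. This graph attracts $\chi(D)$ exponentially, and on it $\Phi$ is $C^{r-1}$-close to $P$. (To apply the graph transform, extend $P$ to a compactly supported diffeomorphism of $\R^3$ and cut off the perturbation.)

Consider an equilibrium of $f+c\mathbf e$, with linearization $A$. We call it \emph{controllable} if $\mathbf e,A\mathbf e,\dots,A^{d-1}\mathbf e$ span $\R^d$. We call it \emph{admissible} if moreover $A$ has three \emph{leading} eigenvalues, meaning that the real parts of the other $d-3$ are negative and strictly smaller than the real parts of these three. The sum of the leading eigenvalues is denoted by $\sigma$. We shall use the following assumptions.

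\medskip
{\bf (H1)} At every point of ${\rm int}\,\X$, the $2$-jets of the iterated Lie brackets of $f$ and $\mathbf e$ of length at least two span the space of all $2$-jets of vector fields.

\medskip
{\bf (H2)} There is a continuous arc of admissible equilibria $x(\theta)$, with currents $c(\theta)$, whose endpoints $x_0,x_1$ satisfy $\sigma_0<0<\sigma_1$. At some inner point $x_*=x(\theta_*)$ the leading eigenvalues are $\mu$ and $\mu\pm i\omega$, with $\mu<0<\omega$. The real part of the complex pair minus the real eigenvalue, denoted by $s(\theta)$, takes both signs in every neighborhood of $\theta_*$.

\medskip
{\bf (H3)} For some constant current $c_\dagger$ there is an asymptotically stable equilibrium $x_\dagger$ which attracts all of $\X$.

\medskip
The last assumption serves only to obtain mean zero. Call a smooth vector field $\tilde f$ \emph{relaxed} if, for all $c\in\R$ and $t>0$, the time $t$ map of $\tilde f+c\mathbf e$ is a limit, in $C^2$ on compact sets, of maps $\varphi^I$ with $q(I)=ct$.

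\medskip
{\bf (H4)} A continuous arc of controllable equilibria of relaxed fields joins $x_0$ to an admissible equilibrium $x_2$ of a relaxed field. If $c_j$ is the current at $x_j$, no nonzero linear form on $\R^2$ is nonnegative on all three vectors $(\sigma_j,c_j)$, $j=0,1,2$.

\section{Universality for (\ref{eq:sys})}\label{sec:univ}

\begin{theo}\label{th:local}
Assume {\bf (H1)} and {\bf (H2)}. Let $J_v$ and $J_I$ be open intervals containing respectively the voltages and the currents of the arc in {\bf (H2)}. Then every $P\in\cE$ is realized, with any given accuracy, by a trigonometric polynomial with values in $J_I$, in such a way that $v(t)\in J_v$ for all solutions starting in $\chi(D)$.
\end{theo}

\begin{theo}\label{th:global}
Assume {\bf (H1)}--{\bf (H3)}, and let $J_v$ contain also the voltage of $x_\dagger$. There is a constant $C$ such that every $P\in\cE$ is realized globally, with any given accuracy, by a trigonometric polynomial with $|I|\le C$, in such a way that $v(t)\in J_v$ for all solutions starting in $\chi(D)$. If {\bf (H4)} holds, the same is true with the condition on $v$ replaced by $q(I)=0$.
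\end{theo}

\begin{cor}\label{cor:chaos}
Among the inputs of Theorem \ref{th:global} there are

a) inputs for which $\Phi$ has a transitive hyperbolic attractor with one unstable direction, whose basin is open and of full Lebesgue measure in $\X$;

b) inputs for which $\Phi$ has attracting periodic orbits with any prescribed finite list of minimal periods.
\end{cor}

In case a), the theory of Axiom A attractors \cite{Bow} shows that Lebesgue almost every orbit is distributed according to one SRB measure, which has positive entropy and a positive Lyapunov exponent.

We give the proofs under {\bf (H4)}, keeping track of the charge. To obtain the statements which do not assume {\bf (H4)}, delete the charge everywhere and do not use $x_2$. In that case allow only those loops (defined below) whose voltage and current stay in compact subsets of $J_v$ and $J_I$. This restriction is open and stable under concatenation, and the loops that we construct satisfy it.

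\subsection{Regular inputs}

An input $I$ on $[0,T]$ is \emph{regular} at $x$ if the map $I'\mapsto(j^2_x\varphi^{I'},q(I'))$ on $L^\infty[0,T]$ is a submersion at $I$. Here the $2$-jet $j^2_x$ includes the value at $x$. A concatenation is regular as soon as one of its pieces is regular at the point from which that piece starts. By the implicit function theorem, all pairs in a neighborhood of $(j^2_x\varphi^I,q(I))$ are attained by regular inputs uniformly close to $I$. This remains true, with a fixed neighborhood, when $x$ is moved slightly.

\begin{lem}\label{lem:reg}
Given $x\in{\rm int}\,\X$, $t_0>0$ and a nonempty open interval $J$, some input with values in $J$ and duration less than $t_0$ is regular at $x$.
\end{lem}

\noindent{\bf Proof.} Let $\varphi_s$ be the flow of $I$ up to time $s$. By variation of constants, the range of the differential at $I$ is isomorphic to
\[
\mathcal W(I):={\rm span}\{(j^2_x\varphi_s^*\mathbf e,\,1):\ 0\le s\le T\}.
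\]
Among the inputs in the statement choose one which maximizes $\dim \mathcal W(I)$, and let the linear form $(\ell,\ell_0)$ vanish on $\mathcal W(I)$. By maximality it also vanishes on $\mathcal W(I')$, where $I'$ continues $I$ by constants $b_1,\dots,b_k\in J$ for small times $t_1,\dots,t_k$. Differentiating in these times at $0$ gives
\[
\ell\big(j^2_x\varphi_T^*[f+b_1\mathbf e,[\dots,[f+b_k\mathbf e,\mathbf e]\dots]]\big)=0,\qquad k\ge1 .
\]
This expression is affine in each $b_i$, so each $f+b_i\mathbf e$ may be replaced by $f$ or by $\mathbf e$. By {\bf (H1)} at $\varphi_T(x)$ we get $\ell=0$, and then $\ell_0=0$. \halmos

A \emph{loop} is an input with $\varphi^I(x_*)=x_*$. Its \emph{derivative} is $D\varphi^I(x_*)$, and it is called regular if it is regular at $x_*$. Two points near a controllable equilibrium can be joined in time $1$ by a piecewise constant input which is close to the equilibrium current and depends continuously on the points. A finite chain of such inputs joins any two equilibria on the arcs of {\bf (H2)} and {\bf (H4)}, using relaxed fields on the second arc.

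\subsection{The $2$-jets of loops}

\begin{prop}\label{pr:linear}
There are a three-dimensional subspace $E\subset\R^d$ and a norm on $\R^d/E$ with the following property. For every $L\in GL^+(E)$ and $q\in\R$ there is a regular loop of charge $q$ whose derivative preserves $E$, equals $L$ on $E$, and has norm less than $1$ on $\R^d/E$.
\end{prop}

\noindent{\bf Proof.} {\it Step 1.} We first construct a loop which is scalar in three directions. Starting from $x_*$, apply a very short regular input with values near $c(\theta_*)$. Then return to $x_*$ in time $1$, go to $x(\theta)$ in time $1$, stay there for a time $t-3$, and come back in time $1$. For $\theta$ in a small interval around $\theta_*$ this is a regular loop. Its derivative is conjugate to $e^{tA(\theta)}(\Id+\Delta(\theta))$, where $\Delta$ is continuous, independent of $t$, and as small as we wish.

Let $\mu(\theta)$ be the real leading eigenvalue and $\omega(\theta)$ the imaginary part of the complex pair. Take $t=t_k(\theta):=(2\pi k+\pi/2)/\omega(\theta)$. In a basis which depends continuously on $\theta$,
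\[
e^{-t\mu(\theta)}e^{tA(\theta)}={\rm diag}\left(e^{ts(\theta)}\begin{pmatrix}0&-1\\1&0\end{pmatrix},\,1,\,o(1)\right)\qquad(k\to\infty).
\]
For large $k$ there is a subinterval on which $t_k(\theta)s(\theta)$ stays in $[-1,1]$ and runs from one end to the other. There the eigenvalues $\pm ie^{ts}$ and $1$ are uniformly separated from each other and from $0$, so they persist after multiplication by $\Id+\Delta$. By the intermediate value theorem, for some $\theta$ the three perturbed eigenvalues have the same modulus.

Since the loop is regular, we may perturb it so that the argument of the complex pair is a rational multiple of $\pi$, keeping the three moduli equal. Repeating it a suitable number of times gives a regular loop $I_0$, of charge $q_0$, whose derivative $M_0$ preserves a splitting $\R^d=E\oplus E'$ with
\[
\dim E=3,\qquad M_0|_E=\kappa\,\Id,\qquad \|M_0|_{E'}\|<\kappa<1
\]
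for a suitable norm on $E'\simeq\R^d/E$.

{\it Step 2.} Let $\cS\subset GL(E)\times\R$ consist of the pairs $(M|_E,q(I))$, where $I$ is a regular loop whose derivative $M$ preserves $E$ and has norm less than $1$ on $\R^d/E$. This is an open semigroup which contains the central element $(\kappa\Id,q_0)$. The powers of a neighborhood of the identity exhaust the connected group $GL^+(E)\times\R$. Hence there is an integer $N$ such that
\begin{equation}\label{eq:rot}
(\kappa^NO,\,Nq_0)\in\cS\qquad\mbox{for all }O\in SO(E).
\end{equation}

{\it Step 3.} Fix $j\in\{0,1,2\}$. Let $A_j$ be the linearization at $x_j$, let $E_j$ be its leading invariant subspace and $E_j'$ the complementary one. Steer $x_*$ to $x_j$ and back, and let $C$ and $C'$ be the derivatives along the two paths. By inserting perturbed copies of $I_0$ we may assume that
\[
CE\cap E_j'=\{0\},\qquad C'E_j\cap E'=\{0\}.
\]
Stay at $x_j$ for a time $t$ between the two paths, and finish with $k$ copies of $I_0$. The resulting derivative is $M_t=M_0^kC'e^{tA_j}C$. As $t\to\infty$ the space $M_tE$ tends to $M_0^kC'E_j$, which is arbitrarily close to $E$ when $k$ is large. We can thus fix $k$ such that, for all large $t$, one more perturbed copy of $I_0$ maps $M_tE$ exactly onto $E$. When $j=2$ we replace the relaxed pieces by true inputs of the same charge. For each $t$ the errors are arbitrarily small, and the last copy of $I_0$ corrects them too.

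Since $E_j'$ is a complement of $CE$, the norm induced on $\R^d/E$ is $O(\|e^{tA_j}|_{E_j'}\|)$, which tends to $0$. So for large $t$ we obtain $(L_t,q_t)\in\cS$ with
\[
\log|\det L_t|=t\sigma_j+O(1),\qquad q_t=tc_j+O(1).
\]

{\it Step 4.} Write $L_t=\pm O_1\Lambda O_2$ with $O_1,O_2\in SO(E)$ and $\Lambda$ positive diagonal. Let $\Pi\in SO(E)$ permute the basis cyclically, so that $(\Lambda\Pi)^3=(\det\Lambda)\,\Id$. By (\ref{eq:rot}) we may insert arbitrary rotations between copies of $L_t$, at bounded cost in determinant and charge. Using six copies, we see that the open additive semigroup
\[
\cS_0:=\{(a,q):(e^a\Id,q)\in\cS\}\subset\R^2
\]
contains points $2t(\sigma_j,3c_j)+O(1)$ for all large $t$. By {\bf (H4)} and Lemma \ref{lem:semi} of the appendix, $\cS_0$ contains $0$. (When the charge is deleted, use $\sigma_0<0<\sigma_1$.) Thus the open semigroup $\cS$ contains the identity, and therefore contains $GL^+(E)\times\R$. \halmos

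\begin{prop}\label{pr:quad}
There are polynomial coordinates $x=(y,z)\in\R^3\times\R^{d-3}$ centered at $x_*$, in which $E$ is tangent to $\{z=0\}$, and a regular loop $I_1$ of charge $0$ such that
\begin{equation}\label{eq:nf}
\varphi^{I_1}(y,z)=(y,\Lambda_1z)+O(|z||x|+|x|^3),\qquad\|\Lambda_1\|<1 .
\end{equation}
\end{prop}

\noindent{\bf Proof.} Take the loop given by Proposition \ref{pr:linear} for $(L,q)=(\Id,0)$, and choose linear coordinates in which its derivative is ${\rm diag}(\Id,\Lambda)$. Let $b(y)$ be the quadratic part of its $z$-component on $\{z=0\}$. The substitution $z\to z-(\Id-\Lambda)^{-1}b(y)$ removes this term.

Now consider all regular loops of charge $0$ whose $z$-component is $O(|y|^3)$ on $\{z=0\}$ and whose derivative has norm less than $1$ on $\R^d/E$. The $2$-jets of their $y$-components on $\{z=0\}$ form an open semigroup $\cS_2$ in the group of $2$-jets of $(\R^3,0)$. The linear parts form an open semigroup containing $\Id$, hence containing $GL^+(3)$.

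Let $\mathcal Q$ be the set of homogeneous quadratic maps $Q$ with ${\rm id}+Q\in\cS_2$. It is a nonempty open additive semigroup. Suppose that a linear form $\ell$ is nonnegative on $\mathcal Q$. Given $O\in SO(3)$, choose $a,a'\in\cS_2$ with linear parts $O$ and $O^{-1}$. For $Q\in\mathcal Q$ and $k\ge1$,
\[
a\circ({\rm id}+kQ)\circ a'={\rm id}+k\,OQO^{-1}+Q_{a,a'}\in\cS_2 ,
\]
where $Q_{a,a'}$ does not depend on $k$. Hence $\ell(OQO^{-1})\ge0$ for all $O$. The average of $OQO^{-1}$ over $SO(3)$ commutes with all rotations, so it has the form $c|y|y$. Being also even, it vanishes. It follows that $\ell(Q)=0$ on the open set $\mathcal Q$, so $\ell=0$. By Lemma \ref{lem:semi}, $0\in\mathcal Q$.

We have found a loop whose $2$-jet restricts to the identity on $\{z=0\}$. A linear substitution $y\to y+Cz$ makes its derivative block diagonal, and (\ref{eq:nf}) follows. \halmos

\subsection{Local realization}

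From now on we use the coordinates of Proposition \ref{pr:quad}.

\begin{prop}\label{pr:design}
Let $P$ be a smooth orientation preserving embedding of a closed ball $B'\subset\R^3$ into $\R^3$. Let $q\in\R$, $r\ge1$ and $\rho>0$. There are inputs $I_\delta$ of charge $q$ such that
\[
\delta^{-1}\varphi^{I_\delta}(\delta Y,\delta Z)\longrightarrow(P(Y),0)\quad\mbox{in }C^r(B'\times\{|Z|\le\rho\})\quad\mbox{as }\delta\to0 .
\]
Each $I_\delta$ consists of small perturbations of $I_1$, followed by one loop which depends only on $q$. The solutions starting in this rescaled set stay within $o(1)$ of the corresponding loops.
\end{prop}

\noindent{\bf Proof.} Let first $V$ be a real polynomial vector field of degree at most $2$ on $\R^3$, and put $k:=\lceil\delta^{-3/2}\rceil$. The coefficients of the polynomial $k^{-1}\delta V(y/\delta)$ are $O(\delta^{1/2})$. By regularity, some input of charge $0$ close to $I_1$ has the $2$-jet of $\varphi^{I_1}+(k^{-1}\delta V(y/\delta),0)$. The maps of these inputs are holomorphic and uniformly bounded on a fixed complex neighborhood of $x_*$. By (\ref{eq:nf}), in the variables $(Y,Z)=(y,z)/\delta$ they read
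\[
Y'=Y+k^{-1}V(Y)+O(\delta|Z|+\delta^2),\qquad Z'=\Lambda_1Z+O(\delta|Z|+\delta^2),
\]
uniformly on bounded subsets of $\mathbb C^d$.

Iterate $k$ times. As long as $Y$ stays bounded, $|Z_j|=O(\lambda^j+\delta^2)$ for some $\lambda<1$. So the errors in $Y$ add up to $O(\delta+k\delta^2)=O(\delta^{1/2})$. By the discrete Gronwall lemma, the $k$-th iterate converges to $(\exp V(Y),0)$, uniformly on every compact subset of $\mathbb C^d$ over which the flow of $V$ exists up to time $1$.

By Lemma \ref{lem:shear}~b) of the appendix, the fields of degree at most $2$ generate the Lie algebra of all polynomial fields. The product and commutator formulas for flows (see \cite{For}, Section 4.8) then show that the flow of any polynomial field is a uniform limit of finite compositions of such maps $\exp V$, on every compact complex set where it exists. By Cauchy's estimates the approximation holds in $C^r$ on real compact sets.

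Finally, $P$ is isotopic to the inclusion through embeddings: contract it to its linear part at the center of $B'$, and use the connectedness of $GL^+(3)$. So $P$ is the time one map of a smooth time dependent field. We approximate this field in $C^r$ by one which is polynomial in space and piecewise constant in time. Concatenating the corresponding inputs, and letting the approximations improve slowly as $\delta\to0$, proves the claim for $q=0$. For general $q$, append the loop of Proposition \ref{pr:linear} associated with $(\Id,q)$. After rescaling, its map converges to a linear map which is the identity on $\{Z=0\}$. \halmos

\noindent{\bf Proof of Theorem \ref{th:local}.} Apply Proposition \ref{pr:design} with $B'=B$, and put $\chi(Y,Z):=(\delta Y,\delta Z)$ for small $\delta$. Then replace the periodic extension of $I_\delta$ by a Fej\'er mean of high order. Fej\'er means have the same charge, obey the same upper and lower bounds, and converge in $L^1$. Convergence in $L^1$ implies convergence of the flows in $C^r$ on compact sets, uniformly over one period. \halmos

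\subsection{Global realization}

The difficulty is that the period map must send a large set into a small ball without contracting the dynamics inside this ball. We solve it by a fixed resetting input, whose effect on the ball is then undone by Proposition \ref{pr:design}.

\medskip
\noindent{\bf Proof of Theorem \ref{th:global}.} {\it Step 1: changing scale.} By Proposition \ref{pr:linear} there are loops $I_-$ and $I_+$ of charge $0$ whose derivatives on $E$ are $\frac12\Id$ and $2\,\Id$. After appending copies of $I_1$, both have norm less than $\frac12$ on $\R^d/E$. In suitable norms their maps satisfy $|\varphi_\pm(x)|\le2^{\pm1}|x|(1+C|x|)$ near $0\in\mathbb C^d$. By induction, the holomorphic maps
\[
\Theta_N(x):=2^N\varphi_-^N(x),\qquad\Psi_N(x):=\varphi_+^N(2^{-N}x)
\]
are uniformly bounded on a fixed small complex ball. By Montel's theorem they converge along a subsequence, to which $N$ is restricted from now on. The limits fix $0$, and their derivatives at $0$ are projections onto $E$.

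Let $\Theta$ be the $y$-component of the first limit, and let $\Psi$ be the restriction of the second limit to $\{z=0\}\simeq\R^3$. Then $\Theta$ is a submersion on a small neighborhood $U$ of $x_*$, and $\Psi$ is an embedding near $0$. Put
\[
K:=[-v_K,v_K]\times[0,1]^{d-1},\qquad v_K:=\bar v+G_0^{-1}\|I_+\|_\infty+|v(x_*)|+2 .
\]

{\it Step 2: resetting.} We construct an input $I_\sharp$ with $\varphi^{I_\sharp}(K)\subset U$. Along one solution the voltage can be made to follow any smooth path, by solving the first equation of (\ref{eq:sys}) for $I$. If the voltage is then held constant, $g$ converges to its equilibrium value. In this way we get an input which takes $x_\dagger$, and hence a neighborhood of $x_\dagger$, into $U$. Similarly we get an input which takes $x_*$ as close to $x_\dagger$ as we wish. Let $I_\sharp$ consist of the latter input, then the current $c_\dagger$ for a long time, and then the former input. By {\bf (H3)} and compactness, $\varphi^{I_\sharp}(K)\subset U$. The voltage of the solution starting at $x_*$ can be kept in $J_v$.

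Put $\Theta_\sharp:=\Theta\circ\varphi^{I_\sharp}:K\to\R^3$ and $\Gamma:=\Theta_\sharp\circ\Psi$. By appending a short regular input (Lemma \ref{lem:reg}) and perturbing it, we make $D\Gamma(0)$ invertible.

{\it Step 3: the main limit.} Let $P'$ be an orientation preserving embedding of a large ball, containing $\Theta_\sharp(K)$ in its interior, into a small neighborhood of $0\in\R^3$. Let $\hat I_N$ be the concatenation of
\[
I_\sharp,\qquad N\mbox{ copies of }I_-,\qquad I_\delta,\qquad N\mbox{ copies of }I_+ ,
\]
where $I_\delta$ is given by Proposition \ref{pr:design} for $P'$, with $\delta=2^{-N}$ and $q=-q(I_\sharp)$. Then $q(\hat I_N)=0$, and
\begin{equation}\label{eq:limit}
\varphi^{\hat I_N}=\Psi_N\circ\big(\delta^{-1}\varphi^{I_\delta}(\delta\,\cdot)\big)\circ\Theta_N\circ\varphi^{I_\sharp}\longrightarrow\Psi\circ P'\circ\Theta_\sharp\quad\mbox{in }C^r(K).
\end{equation}

We may assume that $\det D\Gamma(0)>0$. Indeed, if it is negative, take $P'(Y)=\vep_1(Y-\Gamma(0))$ with $\vep_1$ small, fix a large $N$, and replace $I_\sharp$ by $\hat I_N$ followed by $I_\sharp$. The new input still maps $K$ into $U$. The new $\Gamma$ is close to $\Gamma\circ P'\circ\Gamma$, whose Jacobian at $0$ is positive. All choices made so far are independent of $P$, $r$ and $\vep$.

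{\it Step 4: the choice of $P'$.} Fix $\rho$ so small that $\Psi$ and $\Gamma$ are embeddings on $B_{2\rho}$. By the disc theorem \cite{Pal}, $\Gamma|_{B_\rho}$ extends to an orientation preserving diffeomorphism $\tilde\Gamma$ of $\R^3$. The map $P_\rho(Y):=\rho P(Y/\rho)$ extends to an embedding of a slightly larger open ball into ${\rm int}\,B_\rho$. Let $\zeta$ be a diffeomorphism of $\R^3$ onto this open ball which is the identity on $B_\rho$. Put $P':=P_\rho\circ\zeta\circ\tilde\Gamma^{-1}$.

Near $\Psi(B_\rho)$ take as coordinates $Y:=\rho^{-1}\Gamma^{-1}\circ\Theta_\sharp$, together with $d-3$ defining functions $Z$ of the submanifold $\Psi(B_{2\rho})$. After scaling $Z$, they define an embedding $\chi:D\to K\cap{\rm int}\,\X$ with $\chi(Y,0)=\Psi(\rho Y)$. The limit in (\ref{eq:limit}) maps $\chi(Y,Z)$ to $\chi(P(Y),0)$, and maps $K$ into $\chi({\rm int}\,D)$. So for large $N$ the input $\hat I_N$ realizes $P$ with accuracy $(r,\vep)$, and its period map sends $K$ into $\chi(D)$.

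The inputs $\hat I_N$ are bounded by a constant which does not depend on $P$, $r$ or $\vep$. They end with $N$ copies of $I_+$, so for large $N$ inequality (\ref{eq:absorb}) gives $|v(T)|\le e^{-G_0T}|v(0)|+v_K-1$, with $T$ large. Hence every orbit enters $K$.

If $U$, $\rho$ and the thickness of $\chi(D)$ are small, the solutions starting in $\chi(D)$ stay close first to the resetting path of $x_*$, and then to loops. This gives the condition on $v$ in the first assertion. All these properties survive the passage to a Fej\'er mean of high order. \halmos

\noindent{\bf Proof of Corollary \ref{cor:chaos}.} For b), realize a map $P\in\cE$ which has hyperbolic attracting orbits of the given periods.

For a) we use Plykin's example (\cite{Ply}, \cite{KH}, Section 17.2). It is a smooth Axiom A diffeomorphism of the $2$-sphere, whose chain recurrent set consists of a transitive hyperbolic attractor with one unstable direction and of finitely many sources. We may assume that it preserves orientation and fixes the sources. Remove a small disc around one source, and take the product with a contraction of an interval. This gives $P\in\cE$ whose chain recurrent set consists of the attractor and of finitely many saddles with two unstable directions. This description is stable under $C^1$ perturbations.

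Realize $P$ globally, with $r=3$ and small $\vep$. Since the invariant graph is strongly attracting, the continuations of the attractor and of the saddles are hyperbolic for $\Phi$. Every $\omega$-limit set of $\Phi$ is chain transitive and lies in the graph, so it is a saddle or is contained in the attractor. The complement of the basin is therefore contained in the stable manifolds of the saddles, which have codimension two. \halmos

\section{Unreliability for (\ref{eq:sde})}\label{sec:noise}

Let $J_t:=\partial X_t/\partial X_0$ be the derivative of the solution of (\ref{eq:sde}) for a fixed path $\eta$.

\begin{theo}\label{th:noise}
Let $I$ be an input constructed in Corollary \ref{cor:chaos}~a), and let $\tau>0$. There are positive constants $\gamma_0,\lambda_0,\varrho$ such that the following holds for $0<\gamma<\gamma_0$. For all initial values $(X_0,\eta_0)\in\X\times\R$ and all $u\ne0$,
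\[
\liminf_{t\to\infty}\frac1t\log|J_tu|\ge\lambda_0\quad\mbox{almost surely.}
\]
If $X'$ is a solution driven by the same path $\eta$ with $X'_0\ne X_0$, then $\limsup_{t\to\infty}|X'_t-X_t|\ge\varrho$ almost surely.
\end{theo}

The noise is unbounded and eventually drives the solution away from the attractor. So the theorem does not follow from hyperbolicity alone. We shall show that the position and the tangent direction return to the expanding region much faster than they leave it.

\medskip
\noindent{\bf Proof of Theorem \ref{th:noise}.} {\it Step 1: the expanding region.} Let $\hat\Phi(x,u):=(\Phi(x),D\Phi(x)u/|D\Phi(x)u|)$ act on $\X\times S^{d-1}$. A trapping neighborhood of the attractor, together with its unstable cones, forms a relatively compact open set $\cU$ with $\hat\Phi(\overline\cU)\subset\cU$. For some $\lambda>0$ and some continuous Riemannian norm equivalent to the Euclidean one, $D\Phi$ expands the directions in $\overline\cU$ by at least $e^{2\lambda}$. Growth is measured in this norm below. If $x$ lies in the basin, every direction outside one hyperplane is eventually mapped into $\cU$. Hence the set $\mathcal O$ of points whose $\hat\Phi$-orbit enters $\cU$ is open and dense. Write
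\[
z_j:=\big(X_{jT},\,J_{jT}u/|J_{jT}u|\big).
\]

{\it Step 2: quiet periods.} Put
\[
R_j:=\sup_{0\le s\le(j+1)T}e^{G_0(s-jT)/2}|\eta_s| .
\]
Up to an exponentially decaying term, $\eta$ is $\gamma$ times a stationary Ornstein-Uhlenbeck process. So $R_j\le\gamma\bar R_j+o(1)$, where $(\bar R_j)$ is stationary and ergodic, has Gaussian tails, and has a law independent of $\gamma$. Almost surely, therefore, the set $\{j:R_j>a\}$ has upper density at most $Ce^{-ca^2/\gamma^2}$. Likewise the Ces\`aro means of $e^{aR_j}$ are asymptotically bounded, uniformly in $\gamma\le1$. Here $c$ and $C$ do not depend on $a$ or $\gamma$.

Applying (\ref{eq:absorb}) to $X-\eta\mathbf e$ shows that, for large $j$, the voltage is bounded by $C(1+R_j)$ on $[jT,(j+1)T]$. Since $\|Df\|\le Ce^{C|v|}$, the logarithmic growth of any tangent vector during period $j$ is at least $-Ce^{CR_j}$.

There is $\rho>0$, independent of $\gamma$, such that for all large $j$ with $R_j\le\rho$:
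\begin{itemize}
\item[(i)] $X_{jT}\in\chi(D)$;
\item[(ii)] if $z_j\in\cU$, then $z_{j+1}\in\cU$, and the tangent vector grows by at least $e^\lambda$ during period $j$.
\end{itemize}
Property (ii) follows from the continuous dependence of the flow on $\eta$. For (i), note that $R_i\le1$ confines $X_{iT}$ to a fixed compact set, which some iterate $\Phi^p$ maps into $\chi({\rm int}\,D)$. Since $R_{j-p}\le e^{G_0pT/2}R_j$, and since $\eta$ is uniformly small on $[(j-p)T,jT]$ when $R_j$ is small, (i) follows. We call period $j$ \emph{quiet} if $R_j\le\rho$.

{\it Step 3: cheap returns.} Fix $0<\vep<c\rho^2$, and let $z=(x,u)\in\chi(D)\times S^{d-1}$. Replace $I$ on a very short initial interval by a bounded input which is regular at $x$ (Lemma \ref{lem:reg}). Restore the charge by a small change on $[T/2,T]$. By regularity, nearby inputs of the same charge send $z$ to all points of an open set, and this set meets $\mathcal O$. So there is an input $I_z$ on $[0,T]$, arbitrarily close to $I$ in $L^2$, which has the charge of $I$ and sends $z$ into $\mathcal O$.

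Put $k_z(t):=\int_0^t(I_z-I)$ for $t\le T$, and $k_z(t):=0$ for $t\ge T$. The path $\eta=k_z$ produces the input $I_z$ followed by $I$, so it steers $z$ into $\cU$ in finitely many periods. We choose $I_z$ such that the action $\frac1{2\tau}\int(\dot k_z+\tau k_z)^2dt$ is less than $\vep$.

By compactness and the invariance of $\cU$, finitely many such paths suffice. More precisely, there are $n\in\mathbb N$ and $\delta>0$ such that each $z\in\chi(D)\times S^{d-1}$ is steered into a fixed compact subset of $\cU$ at time $nT$, by every $\eta$ which is $\delta$-close on $[0,nT]$ to one path of the finite list, chosen according to $z$. Call $j$ \emph{eligible} if $X_{jT}\in\chi(D)$ and $|\eta_{jT}|\le\delta/2$. The lower bound in Schilder's theorem gives, for small $\gamma$,
\begin{equation}\label{eq:return}
\mathbb P(z_{j+n}\in\cU\mid\mathcal F_{jT})\ge e^{-\vep/\gamma^2}\quad\mbox{on the event that $j$ is eligible.}
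\end{equation}

{\it Step 4: counting.} Let $N_J$ be the number of eligible $j<J$ with $z_j\notin\cU$. Split these indices according to their residue modulo $n$, and apply the strong law of large numbers for bounded martingale differences. By (\ref{eq:return}), at least $e^{-\vep/\gamma^2}N_J-o(J)$ of them satisfy $z_{j+n}\in\cU$. Each such index is followed within $n$ steps by an entrance into $\cU$. The number of entrances exceeds the number of exits by at most one, and by (ii) all late exits occur in periods which are not quiet. Hence
\[
\limsup_{J\to\infty}N_J/J\le Cn\,e^{(\vep-c\rho^2)/\gamma^2}.
\]
By (i), a large $j$ which is not eligible has $R_j>\min(\rho,\delta/2)$. Thus all periods are quiet and start in $\cU$, except for a set of upper density at most $\beta(\gamma)$, where $\beta(\gamma)\to0$ as $\gamma\to0$. Using (ii) on the good periods, and Step 2 with the Cauchy-Schwarz inequality on the others, we obtain
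\[
\liminf_{J\to\infty}\frac1J\log|J_{JT}u|\ge\lambda(1-\beta(\gamma))-C\beta(\gamma)^{1/2}\ge\frac\lambda2
\]
for small $\gamma$. The bound on Ces\`aro means also gives $e^{CR_j}=o(j)$, so we may pass to continuous time, with $\lambda_0=\lambda/(2T)$.

{\it Step 5: two solutions.} The differences $\Delta_j:=X'_{jT}-X_{jT}$ never vanish. Repeat the argument with $\Delta_j$ in place of $J_{jT}u$. The lower bound on growth in Step 2 is unchanged. For paths $\eta$ as in (ii) or in Step 3, the flow has uniformly bounded second derivatives on compact sets. So there is $\varrho>0$, independent of $\gamma$, such that (ii) and (\ref{eq:return}) remain valid when $|\Delta_j|\le\varrho$. Add this inequality to the definition of eligibility. On the event that $|\Delta_j|\le\varrho$ for all large $j$, Step 4 shows that $|\Delta_j|$ grows exponentially. This event therefore has probability zero. \halmos

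\section{Application to the Hodgkin-Huxley neuron}\label{sec:HH}

\subsection{The equations and the main result}

The Hodgkin-Huxley system (HH) is (\ref{eq:sys}) with $d=4$, $g=(n,m,h)$ and
\[
H-Gv=-36\,n^4(v+12)-120\,m^3h\,(v-E_{\rm Na})-0.3\,(v-E_{\rm L}),
\]
\[
\begin{array}{lll}
\alpha_n=\dfrac{0.1-0.01v}{e^{1-0.1v}-1},&\alpha_m=\dfrac{2.5-0.1v}{e^{2.5-0.1v}-1},&\alpha_h=0.07\,e^{-v/20},\\[3mm]
\beta_n=0.125\,e^{-v/80},&\beta_m=4\,e^{-v/18},&\beta_h=\dfrac1{e^{3-0.1v}+1}.
\end{array}
\]
We allow $115\le E_{\rm Na}\le120$ and $10.6\le E_{\rm L}\le10.62$. This covers the original constants $(115,\,10.613)$ of \cite{HH} and the constants $(120,\,10.6)$ used in \cite{HLT1}. We write $a_i:=\alpha_i+\beta_i$.

\begin{theo}\label{th:HH}
The system {\rm (HH)} satisfies {\bf (H1)}--{\bf (H4)}, and the following statements hold.

a) Every $P\in\cE$ is realized, with any given accuracy, by a trigonometric polynomial with $|I|<50$, in such a way that $-1<v(t)<11$ for all solutions starting in $\chi(D)$.

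b) Every $P\in\cE$ is realized globally, with any given accuracy, by a trigonometric polynomial bounded by an absolute constant. One may require either that $-1<v(t)<114$ for all solutions starting in $\chi(D)$, or that $I$ has mean zero.

c) For some trigonometric polynomial $I$ of mean zero, Lebesgue almost every orbit of $\Phi$ converges to a hyperbolic strange attractor. For every $\tau>0$ and all small $\gamma>0$, the stochastic Hodgkin-Huxley model (\ref{eq:hlt}) with the associated signal $S$ has a positive top Lyapunov exponent. Two of its solutions with the same input $\xi$ and different initial states almost surely fail to synchronize.
\end{theo}

The divergence of $f$ is $-G-a_n-a_m-a_h<0$. So no period map of (HH) has a repelling periodic point, and the analogue of a) or b) for embeddings of the four-dimensional ball is false.

The rest of this section verifies the assumptions. Statements a)--c) then follow from Theorems \ref{th:local}--\ref{th:noise} and Corollary \ref{cor:chaos}.

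\subsection{The bracket condition {\bf (H1)}}

Fix a point of ${\rm int}\,\X$, with voltage $v_0$. Let $\cL$ be the closure, among formal vector fields at this point, of the span of the brackets of length at least two. It is a Lie algebra, stable under ${\rm ad}\,f$ and ${\rm ad}\,\partial_v$. We show that it contains every formal field. Use the coordinates
\[
y_1=-\log(1-n),\qquad y_2=-\log(1-m),\qquad y_3=-\log h .
\]

Let $p$ be a polynomial divisible by $p_0(s):=s^2(80s+1)(18s+1)(20s+1)$. The operator $p(\partial_v)$ annihilates $H-Gv$, $\beta_n$, $\beta_m$ and $\alpha_h$. Therefore
\[
p({\rm ad}\,\partial_v)f=\sum_{i=1}^3\big(p(\partial_v)u_i\big)\partial_{y_i}\in\cL,\qquad(u_1,u_2,u_3):=(\alpha_n,\alpha_m,\beta_h).
\]
The triples $(p(\partial_v)u_i)_i$ are dense among all triples of formal series at $v_0$. Otherwise there would be polynomials $p_i$, not all zero, such that $\sum_ip_i(\partial_v)p_0(\partial_v)u_i$ vanishes to infinite order at $v_0$, and hence identically. But the $u_i$ are meromorphic, and their poles lie on the three distinct lines ${\rm Re}\,v=10,\,25,\,30$. A nonzero differential operator with constant coefficients cannot remove a pole, so this is impossible. Thus
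\begin{equation}\label{eq:br1}
b(v)\,\partial_{y_i}\in\cL\quad\mbox{for every formal series $b$ and }i=1,2,3 .
\end{equation}

In the new coordinates, the $y_i$-component of $f$ is a function of $v$ plus $e^{y_i}$ times a function of $v$. The $v$-component is
\[
-36(1-e^{-y_1})^4(v+12)-120(1-e^{-y_2})^3e^{-y_3}(v-E_{\rm Na})-0.3(v-E_{\rm L}).
\]
So $f$ is a finite sum of joint eigenvectors of the commuting operators ${\rm ad}\,\partial_{y_i}$. By (\ref{eq:br1}), its components with nonzero eigenvalue belong to $\cL$. Put $(\pi_1,\pi_2,\pi_3):=(e^{-y_1},e^{-y_2-y_3},e^{-y_3})$. We obtain fields $\pi_i(v-{\rm const})\partial_v$ in $\cL$. Bracketing with $\partial_v$ shows that $\pi_i\partial_v$, and hence $\pi_iv\partial_v$, lie in $\cL$.

Now $[a(y)\partial_v,\pi_iv\partial_v]=a\pi_i\partial_v$. The $\pi_i$ form local coordinates in $y$ and do not vanish. Hence $a(y)\partial_v\in\cL$ for every formal series $a$. If $a$ does not depend on $y_i$, then $[a\partial_v,b(v)\partial_{y_i}]=ab'\partial_{y_i}$. So $\cL$ contains all shears, in the sense of Lemma \ref{lem:shear}. It also contains $e^{-y_1}v\partial_v$, whose divergence is $e^{-y_1}$. Lemma \ref{lem:shear}~a) gives the claim.

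\subsection{The equilibria: {\bf (H2)} and {\bf (H4)}}

As $b\to+\infty$, the field $b^{-1}f(v+b,g)$ converges with all derivatives, locally uniformly, to
\[
f_\infty:=-G\,\partial_v+0.01(1-n)\partial_n+0.1(1-m)\partial_m .
\]
A very short pulse of charge $b$, a pause of length $t/b$ and a very short pulse of charge $-b$ therefore approximate the time $t$ map of $f_\infty$, with total charge $0$. By the product formula, $f+pf_\infty$ is relaxed for every $p\ge0$. This field is obtained from $f$ by replacing $v$ with $v+p$ in the voltage equation, and adding $0.01p$ to $\alpha_n$ and $0.1p$ to $\alpha_m$.

For each $(v,p)$ there is one equilibrium with voltage $v$, and we denote its current by $c$. The arc of {\bf (H2)} will be $0\le v\le10$, $p=0$. The arc of {\bf (H4)} will be $v=0$, $0\le p\le20$. Put $k_i:=\alpha_i'(1-g_i)-\beta_i'g_i$, so that $k_n,k_m>0>k_h$, and
\[
w_n:=144n^3(v+p+12)k_n,\quad w_m:=360m^2h(E_{\rm Na}-v-p)k_m,\quad w_h:=120m^3(E_{\rm Na}-v-p)|k_h| .
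\]
These three numbers are positive on both arcs. The linearization $A$ has trace $-G-a_n-a_m-a_h$, and
\[
\frac{\det(\lambda-A)}{(\lambda+a_n)(\lambda+a_m)(\lambda+a_h)}=\psi(\lambda):=\lambda+G+\frac{w_n}{\lambda+a_n}+\frac{w_h}{\lambda+a_h}-\frac{w_m}{\lambda+a_m}.
\]

Substitution in the explicit formulas gives the following table. Single numbers are rounded to the last digit shown. Intervals are valid for all the allowed values of $E_{\rm Na}$ and $E_{\rm L}$.
\[
\begin{array}{c|ccc}
&x_0:\ (v,p)=(0,0)&x_1:\ (10,0)&x_2:\ (0,20)\\\hline
n&0.3177&0.4755&0.6738\\
m&0.0529&0.1581&0.3573\\
h&0.5961&0.2626&0.5961\\
a_n&0.1832&0.2103&0.3832\\
a_m&4.2236&2.7258&6.2236\\
a_h&0.1174&0.1617&0.1174\\
G&0.6773&2.2645&10.983\\
w_n&0.156&1.116&3.04\\
w_m&[1.82,1.91]&[10.5,11.1]&[232,245]\\
w_h&(0,0.009)&(0,0.23)&(0,2.3)\\
c&[-0.06,0.01]&[26,28]&[-87,-69]
\end{array}
\]

On $[0,10]$ the functions $\alpha_n,\alpha_m,\beta_h$ increase, the functions $\beta_n,\beta_m,\alpha_h$ decrease, and all six are convex. So the rates, their derivatives and the equilibrium values of $n,m,h$ are bounded by their values at the endpoints. From $\alpha_n'(0)>0.00338$ and $\beta_h'(0)>0.0045$ we see that $a_n$ and $a_h$ increase. Using also $\alpha_m'(10)<0.0268$, we obtain on the first arc
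\begin{equation}\label{eq:crude}
\begin{array}{c}
0.117<a_h<0.162,\quad 0.183<a_n<0.211,\quad a_m>2.5,\quad G<2.5,\\[1mm]
k_n>0.0022,\quad k_m<0.062,\quad w_n>0.12,\quad w_m<41,\quad|c|<41 .
\end{array}
\end{equation}
On both arcs $a_h<a_n<a_m$ and $k_i\ne0$. Hence no left eigenvector of $A$ annihilates $\mathbf e$, and the equilibria are controllable.

{\it Location of the eigenvalues.} By the signs of its residues, $\psi$ has an odd number of zeros in each of $(-\infty,-a_m)$ and $(-a_n,-a_h)$. It has an even number in each of $(-a_m,-a_n)$ and $(-a_h,\infty)$. So there are real eigenvalues $\lambda_4<-a_m$ and $\lambda_3\in(-a_n,-a_h)$. The remaining two, $\lambda_1$ and $\lambda_2$, are either complex conjugate, or real and in the same one of these four intervals. Put $\sigma:=\tr A-\lambda_4$.

On the first arc, (\ref{eq:crude}) gives
\[
\psi'<1+\frac{41}{2.28^2}-\frac{0.12}{0.094^2}<0\quad\mbox{on }(-a_n,-a_h),
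\]
so $\lambda_3$ is the only zero in that interval. Three zeros below $-a_m$ would force $G+a_n>2a_m$, which (\ref{eq:crude}) excludes. So $\lambda_3$ and $\lambda_4$ are simple and analytic in $v$. Moreover $\lambda_1+\lambda_2>\tr A+a_m>-3$. Whether they are real or not, $\lambda_1$ and $\lambda_2$ thus have real parts larger than $-a_m$. Hence the equilibria of the first arc are admissible, with leading eigenvalues $\lambda_1,\lambda_2,\lambda_3$.

{\it The signs of $\sigma$.} At $x_0$ the table gives
\[
\psi(-0.14)>0.53+3.5-0.4-0.47>0,\qquad\psi(-4.78)<-4.1+3.44<0 .
\]
Hence $\lambda_3>-0.14$ and $\lambda_4>-4.78$. Since $\tr A<-5.2$, it follows that
\begin{equation}\label{eq:s0}
\sigma_0<-0.42<3\lambda_3 .
\end{equation}
At $x_1$ and at $x_2$ the table gives respectively
\[
\psi(\tr A)>-3.1+3.98-0.22-0.05>0,\qquad\psi(\tr A)>-6.8+20-0.2-0.2>0 .
\]
So at both points we can take $\lambda_4<\tr A$, that is $\sigma_1>0$ and $\sigma_2>0$. At $x_2$ this gives $\lambda_1+\lambda_2>0$. Then $\lambda_1$ and $\lambda_2$ have real parts larger than $-a_h$, and $x_2$ is admissible.

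{\it Condition {\bf (H2)}.} The analytic function $s(v):=\frac12(\sigma-3\lambda_3)=\frac12(\lambda_1+\lambda_2)-\lambda_3$ is negative at $0$ by (\ref{eq:s0}), and positive at $10$. So it changes sign at some $v_*\in(0,10)$. If $\lambda_1$ and $\lambda_2$ were real at $v_*$, the interval containing both would contain their mean $\lambda_3$. This contradicts the uniqueness of the zero in $(-a_n,-a_h)$. Hence $\lambda_{1,2}=\lambda_3\pm i\omega$ with $\omega>0$, and {\bf (H2)} holds with $\mu=\lambda_3$.

{\it Condition {\bf (H4)}.} For $\lambda\le\tr A-\sqrt{w_m}$, both $\lambda+G$ and $\lambda+a_m$ are less than $-\sqrt{w_m}$, so $\psi(\lambda)<0$. Therefore $\sigma<\sqrt{w_m}$. With the table and (\ref{eq:s0}) we get
\[
c_1>\sigma_1>0,\qquad-c_2>\sigma_2>0,\qquad|c_0|<-\sigma_0 .
\]
So $-(\sigma_0,c_0)$ lies in the open cone spanned by the independent vectors $(\sigma_1,c_1)$ and $(\sigma_2,c_2)$. This is {\bf (H4)}.

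\subsection{Depolarization block: {\bf (H3)}}

Take $c_\dagger=3500$. For $v\le84$ we have $\dot v\ge3500-36\cdot96-0.3\cdot74>0$, so every solution eventually satisfies $v\ge84$. For $v\ge84$,
\[
\alpha_n>0.74,\quad\beta_n<0.044,\quad\alpha_m>5.9,\quad\beta_m<0.04,\quad\alpha_h<0.00106,\quad\beta_h>0.99 .
\]
So eventually $n\ge0.94$ and $h\le0.002$. Under these conditions $\dot v<3500-28.1\cdot125-30+2<0$ whenever $v\ge113$. Thus the convex set
\[
\mathcal B:=[84,113]\times[0.94,1]\times[0,1]\times[0,0.002]
\]
is forward invariant, and every solution enters it.

On $\mathcal B$ we have $G>28$, $\alpha_n'<0.01$, $\alpha_m'<0.1$ and $\beta_h'\le0.025$. Writing $F:=H-Gv$, this gives
\[
|\partial_nF|\le\frac{4(v+12)}n\,G\le532\,G,\qquad|\partial_mF|\le26,\qquad|\partial_hF|\le4320,
\]
\[
|k_n|\le0.00115,\qquad|k_m|\le0.103,\qquad|k_h|\le0.00011 .
\]
With the weights $(p_n,p_m,p_h):=(0.0016,\,0.02,\,0.0002)$ we find
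\[
\sum_i|\partial_iF|\,p_i\le0.91\,G,\qquad|k_i|\le0.98\,a_ip_i\quad(i=n,m,h).
\]
So $Df$ is strictly diagonally dominant on $\mathcal B$ for these weights, with negative diagonal. The flow on $\mathcal B$ is therefore an exponential contraction for the norm $\max(|v|,|n|/p_n,|m|/p_m,|h|/p_h)$. It has an equilibrium $x_\dagger\in\mathcal B$ which is asymptotically stable and attracts all of $\X$. This proves {\bf (H3)} and completes the proof of Theorem \ref{th:HH}. \halmos

\section{Appendix}\label{sec:app}

Both lemmas below are standard, and we include the proofs for completeness.

\subsection{Open semigroups}

\begin{lem}\label{lem:semi}
Let $\cS$ be an open additive subsemigroup of $\R^k$ on which no nonzero linear form is nonnegative. Then $0\in\cS$.
\end{lem}

\noindent{\bf Proof.} By separation, $0$ is an inner point of the convex hull of $\cS$, and hence of the convex hull of finitely many points of $\cS$. Since $\cS$ is open, these points can be taken rational. Then $0$ is a convex combination of them with rational coefficients. Clearing denominators gives $0\in\cS$. \halmos

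\subsection{Shears}

A \emph{shear} is a vector field $a\,\partial_i$ whose coefficient $a$ does not depend on the $i$-th coordinate.

\begin{lem}\label{lem:shear}
a) Let $\cL$ be a closed Lie algebra of formal vector fields in $k\ge2$ variables. Suppose that $\cL$ contains all shears, and a field $Z$ whose divergence is a function $b(x_1)$ of one coordinate with $b'\neq0$ at the base point. Then $\cL$ contains all formal fields.

b) The fields of degree at most $2$ generate the Lie algebra of polynomial vector fields on $\R^3$.
\end{lem}

\noindent{\bf Proof.} For two shears $a\partial_i$ and $\tilde a\partial_j$ with $i\ne j$,
\[
[a\partial_i,\tilde a\partial_j]=\partial_i(a\tilde a)\,\partial_j-\partial_j(a\tilde a)\,\partial_i .
\]
Every monomial is such a product $a\tilde a$. By the Poincar\'e lemma, these brackets span the divergence free polynomial fields. If $V$ is divergence free, then ${\rm div}[V,Z]=V_1b'$, and the component $V_1$ is arbitrary. So every divergence occurs in $\cL$, which proves a).

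For b), if $i\ne l$ and $\nu_l=0$, then $[y_i^2\partial_i,y^\nu\partial_l]=\nu_i\,y_iy^\nu\partial_l$. Starting from the shears of degree at most $2$, this produces all polynomial shears. The argument for a) now applies with $Z=y_1^2\partial_1$, for which $b'=2$. \halmos

\end{document}
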